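# The systole of non-geometric 3-manifolds: a proof by medians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerocchi and Sambusetti bounded the systole of a non-geometric 3-manifold with torsion-free fundamental group from below, in terms of its entropy and diameter. We give a short proof that constructs no free subgroup or semigroup. We push the Poincaré series forward to a probability measure on a tree, take a median of this measure, and sum a geometric series. The exponent $26ED$ in their bound improves to $12ED$.

## 1. Introduction

Let $X$ be a compact connected Riemannian manifold, possibly with boundary. Its *systole* $\operatorname{sys}X$ is the infimum of the lengths of non-contractible loops. Its *entropy* $\operatorname{Ent}X$ is the exponential growth rate of the volume of balls in the universal cover $\widetilde X$, or equivalently of an orbit of $\pi_1X$. Throughout, $E,D>0$ satisfy
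$$\operatorname{Ent}X\le E,\qquad \operatorname{diam}X\le D .$$
A compact 3-manifold is *geometric* if its interior has a complete metric modelled on one of Thurston's eight geometries.

Trees are simplicial, have edges of length 1, and need not be locally finite. Group actions on them may invert edges. An action is *$k$-acylindrical* if the fixed set of every non-trivial element has diameter at most $k$. It is *non-elementary* if it has no fixed point and no invariant line.

### Previous results

Cerocchi and Sambusetti [CS1, Theorem 3.2] proved that
$$\operatorname{sys}X\ \ge\ \frac1E\log\Big(1+\frac{4}{e^{(4k+10)ED}-1}\Big)\tag{1}$$
whenever $\pi_1X$ is torsion-free and acts non-elementarily and $k$-acylindrically on a tree. Their main theorem [CS1, Theorem 1.1] is inequality (1) with $k=4$, that is, with exponent $26ED$, for the 3-manifolds of Theorem B below. The published version assumes orientability.

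For torsion-free free products, Cerocchi [C1] had already obtained (1) with exponent $2ED$. We do not improve on that special case. Related displacement bounds for free subgroups and semigroups appear in [BCGS] and [BM]. The entropy–cardinality inequality of [CS2] and the product set theorem of [DS] also lead to systole bounds, with longer proofs and much larger constants. I know of no proof of (1) simpler than the original one.

### What is new

**Theorem A.** *If $\pi_1X$ is torsion-free and acts non-elementarily and $k$-acylindrically on a tree, then*
$$\operatorname{sys}X\ \ge\ \frac1E\log\Big(1+\frac{2}{2e^{(2k+4)ED}-1}\Big).\tag{2}$$
*Moreover, the right side of (2) is then larger than that of (1).*

**Theorem B.** *Let $X$ be a compact non-geometric Riemannian 3-manifold with torsion-free fundamental group and no spherical boundary component. Then*
$$\operatorname{sys}X\ \ge\ \frac1E\log\Big(1+\frac{2}{2e^{12ED}-1}\Big)\ >\ \frac1E\log\Big(1+\frac{4}{e^{26ED}-1}\Big).$$

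The main novelty is the proof. In [CS1], the shortest loop is completed to a pair of short elements generating a free group or a free semigroup. That argument uses:

- a lemma producing short hyperbolic elements;
- a quantitative ping-pong theorem;
- an entropy formula for weighted free groups;
- a different entropy estimate for free semigroups;
- the theorem of [C1], for the case $k=0$.

We use none of these. We only have to move a single vertex off a subtree attached to the shortest loop.

Section 2 proves (2). The only theorem about tree actions that it needs is that an automorphism without a fixed point translates along a unique axis [Se]. Section 3 compares the constants. Section 4 supplies the tree for Theorem B. This topological input is the same as in [CS1], where its acylindricity is quoted from [WZ] and [C2]; we include a proof from classical 3-manifold theory. Section 5 recovers the local rigidity theorem of [CS1].

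The tools have classical origins. The measure is the one from Patterson's construction [P], before passing to the limit. Our lower bound on the mass of a half-tree is a form of Sullivan's shadow lemma [Su], and the median is Jordan's centroid of a tree. Culler and Shalen [CuS] used Patterson measures to bound displacements in free Kleinian groups.

## 2. Proof of inequality (2)

Let $G=\pi_1X$ act on the tree $T$. Fix $\tilde x\in\widetilde X$ and put $|a|=d(\tilde x,a\tilde x)$, so that $|ab|\le|a|+|b|$ and $|a^{-1}|=|a|$. The finite set
$$S=\{a\in G:|a|\le 2D\}$$
contains $1$ and generates $G$. (Cut a path from $\tilde x$ to $a\tilde x$ into arcs of length at most $\varepsilon$, and choose an orbit point within $D$ of each division point. This writes $a$ as a product of elements of length at most $2D+\varepsilon$. For small $\varepsilon$ these lie in $S$, by discreteness.)

Let $g$ be a shortest non-trivial element and put $\ell=|g|$. Then $g\in S$. Since $\tilde x$ is arbitrary, it suffices to bound $\ell$ from below.

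We attach a $g$-invariant subtree $A$ to $g$.

- If $g$ fixes no point, $A$ is its axis.
- Otherwise $A=\bigcup_{n\ge2}\operatorname{Fix}(g^{n!})$. As $g$ has infinite order, this is an increasing union of subtrees of diameter at most $k$. Hence $\operatorname{diam}A\le k$.

In both cases, no non-trivial power of $g$ fixes a point outside $A$.

A *half-tree* is the set of vertices on one side of an edge.

**Lemma 1.** *Every vertex $u\notin A$ lies in a half-tree $U$ whose translates $g^nU$, $n\in\mathbb Z$, are pairwise disjoint.*

*Proof.* Let $e$ be the last edge of the geodesic from $u$ to $A$. Let $U$ be the half-tree of all vertices whose geodesic to $A$ ends with $e$. If $g^nU$ meets $U$, then $g^ne=e$. So $g^n$ fixes the endpoint of $e$ that is outside $A$, and $n=0$. ∎

**Lemma 2.** *Every probability measure on the vertices of $T$ has a median: a vertex $v$ such that every half-tree containing $v$ has mass at least $1/2$.*

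*Proof.* Otherwise, at every vertex there is an edge whose far side has mass greater than $1/2$. Follow such edges. The path never backtracks, so it is a ray. The far sides of its edges decrease to the empty set while having mass greater than $1/2$, which is impossible. ∎

**Lemma 3.** *For every vertex $v$ there is $w\in S^{k+2}$ with $wv\notin A$.*

*Proof.* Suppose first that $\operatorname{diam}A\le k$. It suffices to show that the integers $\operatorname{diam}(S^nv)$ strictly increase with $n$.

Let $p,q\in S^nv$ realize the diameter $2r$, and let $c$ be their midpoint. In a tree, every point $z$ is at distance $d(z,c)+r$ from one of $p,q$. Since $G$ fixes no point, some $s\in S$ moves $c$. Thus one of $p,q$, say $p$, satisfies $d(p,sc)>r$. In turn, one of $sp,sq$ is at distance $d(p,sc)+r>2r$ from $p$. The points $p,sp,sq$ all lie in $S^{n+1}v$, so the diameter increases.

Suppose now that $A$ is the axis of $g$ and that $S^{k+2}v\subset A$. Each $s\in S$ maps the endpoints of the segment $[g^{-1}v,g^{k+1}v]\subset A$ into $A$. It therefore maps the whole segment into $A$, by a translation or a reflection of $A$. Since $g$ translates $A$, we have $sg=g^{\pm1}s$ on $[g^{-1}v,g^kv]$.

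This last segment has length at least $k+1$. By acylindricity $sgs^{-1}=g^{\pm1}$, and so $sA=A$. Hence $G$ preserves the line $A$, a contradiction. ∎

**Proof of (2).** Fix $t>E$, so that $Z=\sum_{a\in G}e^{-t|a|}$ is finite. Choose a vertex $o$ and define a probability measure on the vertices of $T$ by
$$\mu(U)=\frac1Z\sum_{a\,:\,ao\in U}e^{-t|a|}.$$
The triangle inequality gives
$$\mu(bU)\ge e^{-t|b|}\mu(U)\qquad\text{for all }b\in G.\tag{3}$$

Let $v$ be a median of $\mu$. Lemma 3 gives $w$ with $|w|\le(2k+4)D$ and $wv\notin A$. Let $U$ be the half-tree containing $wv$ given by Lemma 1. The half-tree $w^{-1}U$ contains $v$, so it has mass at least $1/2$. Applying (3) to $w^{-1}U$ with $b=g^nw$, we obtain
$$1\ \ge\ \sum_{n\in\mathbb Z}\mu(g^nU)\ \ge\ \frac12\,e^{-t|w|}\sum_{n\in\mathbb Z}e^{-t|n|\ell}\ \ge\ \frac12\,e^{-(2k+4)tD}\Big(1+\frac{2}{e^{t\ell}-1}\Big).$$
Letting $t\downarrow E$ gives $e^{E\ell}-1\ge 2/(2e^{(2k+4)ED}-1)$, which is (2). ∎

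## 3. Comparison of the constants

Put $x=e^{2ED}$ and $y=x^{k+2}\ge x^2$. Since $\operatorname{sys}X\le2D$, inequality (2) gives
$$x\ge\frac{2y+1}{2y-1}.$$
If $y\le 7/3$, this yields $y\ge x^2\ge(17/11)^2>7/3$, which is absurd. So $y>7/3$, and
$$xy^2-(4y-1)\ \ge\ \frac{(y-1)(2y^2-5y+1)}{2y-1}\ >\ 0 .$$
Since $xy^2=e^{(4k+10)ED}$, it follows that
$$\frac{4}{e^{(4k+10)ED}-1}<\frac{2}{2y-1}.$$
This completes the proof of Theorem A. ∎

## 4. The tree of a non-geometric 3-manifold

Theorem B follows from Theorem A and the next proposition. The acylindricity argument is essentially that of Wilton and Zalesskii [WZ, §2.3]; see [C2] for manifolds with boundary.

**Proposition 4.** *If $X$ is as in Theorem B, then $G=\pi_1X$ acts non-elementarily and 4-acylindrically on a tree.*

Let $N$ be the orientable twisted $I$-bundle over the Klein bottle. We use the Poincaré conjecture and the following standard facts about a compact orientable irreducible 3-manifold $M$; see [AFW], [Bo], [Sc], [Th].

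**(F1) JSJ decomposition.** Some finite family of disjoint incompressible tori cuts $M$ into pieces that are Seifert fibred or atoroidal. A minimal such family is unique up to isotopy.

**(F2) Geometrization.** If $M$ is Seifert fibred, atoroidal, a torus bundle over the circle, or two copies of $N$ glued along their boundaries, then $M$ is geometric. If $M$ is atoroidal and not Seifert fibred, then its interior is hyperbolic and its boundary tori correspond to rank-two cusps.

**(F3) Seifert manifolds.** If $M$ is Seifert fibred with non-empty boundary and is not $D^2\times S^1$, $T^2\times I$ or $N$, then its base orbifold has a hyperbolic metric with geodesic boundary. The group $\pi_1N=\langle a,b\mid aba^{-1}=b^{-1}\rangle$ has boundary subgroup $\langle a^2,b\rangle$. Each of $a^2$ and $b$ is the regular fibre of a Seifert fibration of $N$.

For non-orientable $X$ only, we also use the non-orientable form of (F2). It is part of the geometrization of Haken manifolds; see [Th], [Bo], and [MS] for the Seifert and Sol cases.

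**(F2′)** A compact non-orientable irreducible 3-manifold with no two-sided projective plane is geometric if its orientation cover is of one of the four kinds listed in (F2).

*Proof of Proposition 4.* A torsion-free group that acts acylindrically and preserves a line embeds in the infinite dihedral group, so it is cyclic. The groups below are not cyclic. It is therefore enough to check acylindricity and the absence of a fixed point.

**The reducible case.** Sphere bundles over the circle are geometric, so $X=X_1\#X_2$ with $X_i\ne S^3$. A simply connected $X_i$ could have only spherical boundary components, so it would be closed and hence equal to $S^3$. Thus $G$ is a non-trivial free product. Its action on the Bass–Serre tree has trivial edge stabilizers and no fixed point.

**The orientable irreducible case.** By (F2), the minimal family of tori is non-empty. Let $T$ be its Bass–Serre tree. The edge stabilizers $G_e$ are isomorphic to $\mathbb Z^2$.

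No piece is a solid torus, by incompressibility. No piece is $T^2\times I$, by minimality and because $X$ is not a torus bundle. So each vertex $u$ has one of three types. Below, $e\ne e'$ are edges at $u$.

- **(H)** The piece is hyperbolic and not Seifert fibred. Then $G_e\cap G_{e'}=1$, since these are parabolic groups with different fixed points.
- **(S)** The piece is Seifert fibred with hyperbolic base. Distinct boundary lines of the universal cover of the base have stabilizers that intersect trivially. Hence $G_e\cap G_{e'}$ is the fibre subgroup $Z_u$, a maximal cyclic subgroup of $G_e$.
- **(K)** The piece is $N$. Then $u$ has exactly two edges, which are exchanged by $a$, and $G_e=G_{e'}=\langle a^2,b\rangle$.

In each case $G_e\ne G_u$, so $T$ has no leaves and is unbounded. As $T/G$ is finite, $G$ fixes no point.

Suppose that $\gamma\ne1$ fixes a segment of length 5. None of its four interior vertices has type (H). Two adjacent ones cannot both have type (K), by (F2). Nor can two adjacent ones $u,u'$ both have type (S). Indeed, $Z_u$ and $Z_{u'}$ would be maximal cyclic subgroups of the same $\mathbb Z^2$, both containing $\gamma$, and so would be equal. The fibrations would then match along the corresponding torus, contradicting minimality.

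The types therefore alternate, and there are consecutive interior vertices $u,p,u'$ of types (S), (K), (S). Both $Z_u$ and $Z_{u'}=aZ_ua^{-1}$ are maximal cyclic subgroups of $\langle a^2,b\rangle$ containing $\gamma$, so they are equal. Conjugation by $a$ fixes $a^2$ and inverts $b$. Hence $Z_u$ is $\langle a^2\rangle$ or $\langle b\rangle$. By (F3), the fibration at $u$ extends over $N$, again contradicting minimality. So the action is 4-acylindrical.

**The non-orientable irreducible case.** Since $G$ is torsion-free, $X$ contains no two-sided projective plane. Its orientation cover $X'$ is therefore irreducible [He, Ch. 10]. By (F2′), the preceding argument applies to $X'$ and gives a tree $T$ for $G'=\pi_1X'$. We extend the action to $G$.

Each $h\in G$ induces a diffeomorphism of $X'$. By (F1), this diffeomorphism is isotopic to one that preserves the family of tori. Lifting the isotopy gives an automorphism $\phi_h$ of $T$ such that
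$$\phi_h\circ\gamma=(h\gamma h^{-1})\circ\phi_h\qquad\text{for all }\gamma\in G'.$$
This property determines $\phi_h$. Indeed, an automorphism commuting with $G'$ has bounded displacement, so it fixes every end of $T$. It is then trivial, because $T$ has no leaves and is not a line.

Hence $h\mapsto\phi_h$ is an action of $G$ extending that of $G'$, and it has no fixed point. It is 4-acylindrical because, for $h\ne1$, we have $1\ne h^2\in G'$ and $\operatorname{Fix}(h)\subset\operatorname{Fix}(h^2)$. ∎

## 5. Local rigidity

The volume, finiteness and rigidity statements of [CS1] are deduced there from the systole bound. For completeness we derive their rigidity theorem [CS1, Theorem 1.6], using the standard loop-transfer argument (compare [SW]). Let $\sigma$ denote the larger of the two lower bounds in Theorem B.

**Corollary 5.** *Let $X$ and $Y$ satisfy the hypotheses of Theorem B with the same $E$ and $D$. If their Gromov–Hausdorff distance is less than $\delta=\sigma/22$, then $\pi_1X\cong\pi_1Y$. If both are also irreducible, they are homotopy equivalent.*

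*Proof.* In either manifold, two based loops at uniform distance less than $\sigma/2$ are homotopic. To see this, join corresponding points of a fine subdivision by shortest paths. The resulting quadrilaterals are homotopic to loops shorter than $\sigma$, so they are contractible.

Embed $X$ and $Y$ isometrically in one metric space at Hausdorff distance less than $\delta$, with base points less than $\delta$ apart. Call a based loop in $X$ and a based loop in $Y$ *partners* if their uniform distance is less than $5\delta$.

Every loop has a partner. Cut it into arcs of diameter less than $\delta$, move the division points by less than $\delta$ into the other manifold, and join them by shortest paths, which have length less than $3\delta$.

If two loops are less than $\delta$ apart, any partners of them are less than $11\delta=\sigma/2$ apart, hence homotopic. Subdividing a homotopy shows that homotopic loops have homotopic partners. The relation is symmetric and respects concatenation, so it defines an isomorphism $\pi_1X\cong\pi_1Y$.

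Finally, an irreducible 3-manifold with infinite torsion-free fundamental group is aspherical [He], so its homotopy type is determined by that group. ∎
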